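\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}

\title{Additive Entropies on the Binary Alphabet:\\ the Role of Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropies $\sum_i f(p_i)$ that are additive over products of a $k$-letter and an $l$-letter distribution have been known since 1982, with no regularity assumption on $f$, except when $k=l=2$. We study this remaining case. We show that it has a new kind of solution, which is bounded and nonmeasurable and comes from a non-Archimedean valuation of the real field. In particular, the associated homogeneous equation has solutions that are not additive up to a constant. We then characterize all bounded solutions. Each is the sum of a constant, a Shannon term, a known cubic, and a term that contributes nothing on binary distributions or their pairwise products. Valuations account for all terms of the last kind. For rational probabilities we give the general solution explicitly, with no regularity assumption.
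\end{abstract}

\section{Introduction}\label{sec:intro}

Two properties are often asked of an entropy: it should be \emph{decomposable}, that is, of the form $\sum_i f(p_i)$, and it should be additive over independent experiments. For distributions $(p_i)$ and $(q_j)$ on alphabets of sizes $k$ and $l$, they lead to the equation of Chaundy and McLeod \cite{CM},
\begin{equation}\label{eq:CM}
\sum_{i=1}^k\sum_{j=1}^l f(p_iq_j)=\sum_{i=1}^k f(p_i)+\sum_{j=1}^l f(q_j).
\end{equation}
Losonczi and Maksa \cite{LM} found its general solution for any fixed $k\ge3$ and $l\ge2$. Writing $\bar p=1-p$, the case they left is
\begin{equation}\label{eq:E}
f(pq)+f(p\bar q)+f(\bar pq)+f(\bar p\bar q)=f(p)+f(\bar p)+f(q)+f(\bar q),\qquad p,q\in(0,1).
\end{equation}
Solving \eqref{eq:E} without measurability is an old open problem in the theory of information measures; see the monograph \cite{ESS} and the survey \cite{GM}. The problem is also posed for the homogeneous equation
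\begin{equation}\label{eq:hom}
f(pq)+f(p\bar q)+f(\bar pq)+f(\bar p\bar q)=0,\qquad p,q\in(0,1).
\end{equation}
To our knowledge, the only solutions of \eqref{eq:hom} on record are $f(x)=A(x-\frac14)$, where $A$ is \emph{additive}: $A(x+y)=A(x)+A(y)$. We take up four questions.

\medskip
\noindent{\sc Question 1:} Is every solution of \eqref{eq:hom} of this form, and is every bounded solution of \eqref{eq:E} continuous?

\smallskip
\noindent{\sc Question 2:} If $f$ is a bounded solution of \eqref{eq:E}, must the binary entropy $f(p)+f(\bar p)$ be one of the known ones?

\smallskip
\noindent{\sc Question 3:} Can the remaining freedom in a bounded solution be characterized?

\smallskip
\noindent{\sc Question 4:} Can \eqref{eq:E} be solved completely for rational probabilities?
\medskip

Both parts of {\sc Question 1} have a negative answer, and the other three answers are positive. The two closest earlier results are the following. The first concerns bounded solutions when a third letter is available.

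\begin{theorem}[Maksa \cite{Maksa}]\label{thm:maksa}
A bounded function $f:[0,1]\to\R$ that satisfies \eqref{eq:CM} with $k=3$, $l=2$ is of the form $f(x)=a(1+x)+bx\ln x$.
\end{theorem}

The second concerns measurable solutions on the binary alphabet. It involves the cubic
\[
\kappa(x)=4x^3-9x^2+5x.
\]

\begin{theorem}[Dar\'oczy and J\'arai \cite{DJ}]\label{thm:DJ}
The measurable solutions of \eqref{eq:E} are the functions $f(x)=a+bx\ln x+c\,\kappa(x)$.
\end{theorem}

Together these suggest that the cubic is the only peculiarity of the binary alphabet. We will see that every prime number contributes further ones.

Our method is adapted from Jiao, Courtade, No, Venkat and Weissman \cite{JCNVW}, who showed that several characterizations of divergences break down on two letters. In their main proof, two letters receive masses $\lambda t$ and $\lambda\bar t$, the ratio $t$ is frozen, and the total mass $\lambda$ varies. The effect of the split turns out to be linear in $\lambda$, and symmetry among three letters leads to the fundamental equation of information for the slope. We carry out this scheme without a third letter. Once the cubic is removed, the effect of the split is linear in $\lambda$ \emph{up to a periodic remainder}. The slope gives Shannon's entropy, and the remainder gives the new solutions.

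Valuations were used for a different functional equation by Kutas \cite{Kutas}, who found nonzero additive functions with $A(x)A(1/x)=0$ for all $x\neq0$. Our examples rest on the same dichotomy: $x$ and $1/x$ cannot both be large.

We do not obtain a closed formula for the unbounded solutions at irrational arguments. For those we prove only a reduction, Theorem~\ref{thm:structure}.

\subsection*{Organization}
Section~\ref{sec:prelim} introduces splitting increments, null functions and valuations. Section~\ref{sec:main} answers the four questions in turn, and Section~\ref{sec:concl} records what is left open. Proofs are given in the appendices.

\section{Preliminaries: Splitting, Null Functions, and Valuations}\label{sec:prelim}

Throughout, $\F$ is either $\R$ or $\Q$, intervals are taken inside $\F$, and functions are real valued. A \emph{solution} is a function on $(0,1)$ that satisfies \eqref{eq:E}. Admitting the endpoints would only add the condition $f(0)=f(1)$. A \emph{global solution} is a function on $\F$ that satisfies the identity in \eqref{eq:E} for all $p,q\in\F$.

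Call $L$ \emph{logarithmic} if $L(xy)=L(x)+L(y)$ for $x,y>0$. Constants are global solutions, and so is $xL(x)$, extended to $\F$ as an odd function. For $f=\kappa$, both sides of \eqref{eq:E} equal $6p\bar p+6q\bar q$. Hence $A\circ\kappa$ is a global solution for every additive $A$.

\subsection{Splitting Increments}
We write
\[
H_f(t)=f(t)+f(\bar t),\qquad \delta f(x,y)=f(x)+f(y)-f(x+y),\qquad S^f_t(\lambda)=\delta f(\lambda t,\lambda\bar t).
\]
Thus $S^f_t(\lambda)$ is the change in entropy when a letter of mass $\lambda$ is split in the ratio $t:\bar t$. For $l=2$, equation \eqref{eq:CM} says that $\sum_iS_t^f(p_i)=H_f(t)$. When $k\geq3$, this forces $S^f_t$ to be additive up to a constant, which is the basis of the classical theory \cite{LM,ESS}. When $k=2$, it says only that
\begin{equation}\label{eq:reflect}
S_t^f(\lambda)+S_t^f(1-\lambda)=H_f(t).
\end{equation}

\subsection{Null Functions}
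\begin{definition}
A function $g:\F\to\R$ is \emph{null} if it is odd and
\begin{equation}\label{eq:null}
g\big((x+1)(y+1)\big)-g\big((x+1)y\big)-g\big(x(y+1)\big)+g(xy)=0,\qquad x,y\in\F.
\end{equation}
\end{definition}

For odd $g$, the substitution $p=x+1$, $q=y+1$ turns \eqref{eq:null} into the identity in \eqref{eq:hom}. Taking $y=0$ shows that a null function has period $1$, and so $H_g=0$. A null function therefore makes both sides of \eqref{eq:E} vanish.

\subsection{Valuations}
A \emph{valuation} $\|\cdot\|$ on $\F$ is a multiplicative map into a totally ordered abelian group with a least element $0$ adjoined, which vanishes only at $0$ and satisfies $\|x+y\|\le\max(\|x\|,\|y\|)$. For a prime $\ell$, the $\ell$-adic absolute value $\|\cdot\|_\ell$, with $\|1/\ell\|_\ell=\ell$, is a valuation on $\Q$. It extends to a real-valued valuation on $\R$, by the axiom of choice. We refer to \cite{EP} for the basic theory.

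A \emph{ball} is a nonempty set $\fa\subseteq\F$ such that $x\in\fa$ and $\|y\|\le\|x\|$ imply $y\in\fa$. Every ball is an additive group. Its \emph{reciprocal}
\[
\fa^*=\{0\}\cup\{1/z:z\notin\fa\}
\]
is again a ball. We allow the trivial valuation and the balls $\{0\}$ and $\F$.

Write $u\sim v$ if $\|u-v\|^2\le\max(1,\|u\|)$. This implies $\max(1,\|u\|)=\max(1,\|v\|)$, so $\sim$ is an equivalence relation.

\begin{definition}
A function $g:\F\to\R$ is \emph{flat} for a valuation if it is odd and $g(u)=g(v)$ whenever $u\sim v$.
\end{definition}

\section{Main Results}\label{sec:main}

\subsection{{\sc Question 1}: Are the known solutions the only ones?}

They are not, because each valuation supplies solutions of its own.

\begin{theorem}\label{thm:flat}
Every flat function is null. In particular, it satisfies both \eqref{eq:E} and \eqref{eq:hom}.
\end{theorem}

For an example, extend $\|\cdot\|_3$ to $\R$ and set
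\[
g(x)=\begin{cases}1&\text{if }\|x-\frac13\|_3\le\sqrt3,\\ -1&\text{if }\|x+\frac13\|_3\le\sqrt3,\\ 0&\text{otherwise.}\end{cases}
\]
The first two sets are the classes of $\frac13$ and $-\frac13$, which are distinct because $\|\frac23\|_3=3$. So $g$ is flat. It takes exactly three values on $(0,1)$, since $g(\frac13)=1$, $g(\frac12)=0$ and $g(\frac23)=-1$. It is therefore not continuous, and by Theorem~\ref{thm:DJ} it is not measurable. It is not of the form $A(x-\frac14)$ either, since an additive function that is bounded on an interval is linear.

The example also lies outside the classical theory enlarged by the cubic. If $f$ is a solution for $k\ge3$ plus a term $A\circ\kappa$, then $S^f_{1/2}$ is a polynomial on the rationals. In contrast, $S^g_{1/2}$ takes finitely many values, among them $3$ at $\frac23$ and $0$ at $\frac12$. A third letter detects $g$ at once: for the uniform distributions on three and two letters, the two sides of \eqref{eq:CM} are $-6$ and $3$.

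Adding a null function to $f$ changes the entropy of no binary distribution and of no product of two such distributions. The same obstruction thus applies to every rule that expresses the entropy of such a product through the entropies of its factors.

\subsection{{\sc Question 2}: Does boundedness still determine the binary entropy?}

We begin with a reduction that needs no regularity.

\begin{theorem}\label{thm:structure}
Over $\F=\R$ or $\Q$, the solutions of \eqref{eq:E} are exactly the restrictions to $(0,1)$ of the functions
\[
f(x)=a+A(\kappa(x))+o(x),
\]
where $a$ is a constant, $A$ is additive, and $o$ is an odd global solution. Every odd global solution satisfies
\begin{equation}\label{eq:quasi}
S^o_t(\lambda+1)=S^o_t(\lambda)+H_o(t),\qquad t,\lambda\in\F.
\end{equation}
\end{theorem}

By \eqref{eq:quasi}, $S_t^o(\lambda)$ is $\lambda H_o(t)$ plus a function of period $1$. This is our substitute for the linearity used in \cite{JCNVW}. The period is as long as the original domain, so the solution has to be continued beyond $(0,1)$ before the periodicity can be seen.

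\begin{theorem}\label{thm:bounded}
Let $\F=\R$. The bounded solutions of \eqref{eq:E} are exactly the functions
\[
f(x)=a+bx\ln x+c\,\kappa(x)+g(x),
\]
where $a,b,c$ are constants and $g$ is a bounded null function. The representation is unique, and
\begin{equation}\label{eq:H}
f(p)+f(\bar p)=2a+b(p\ln p+\bar p\ln\bar p)+6c\,p\bar p.
\end{equation}
\end{theorem}

Bounded solutions thus give the same binary entropies as measurable ones. They can differ on larger alphabets, but very little regularity is needed to rule this out.

\begin{corollary}\label{cor:limit}
If a bounded solution has a one-sided limit at a single point of $[0,1]$, then it equals $a+bx\ln x+c\,\kappa(x)$.
\end{corollary}

\subsection{{\sc Question 3}: Where do the bounded null functions come from?}

Valuations are their only source, in the following sense. Call a function on $\R^2$ \emph{valuative} if it is invariant under translation by $\fa\times\fa^*$, for some ball $\fa$ of some valuation on $\R$.

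\begin{theorem}\label{thm:val}
A bounded odd function $g:\R\to\R$ is null if and only if, on every finite subset of $\R^2$, the function $(x,y)\mapsto g(xy)$ agrees with a finite sum of valuative functions.
\end{theorem}

Theorems~\ref{thm:bounded} and~\ref{thm:val} together characterize the bounded solutions of \eqref{eq:E}.

\subsection{{\sc Question 4}: What is the general solution for rational probabilities?}

Every rational number has a unique partial fraction expansion
\begin{equation}\label{eq:pf}
x=\text{integer}+\sum_\ell\frac{r_\ell}{\ell^{k_\ell}},\qquad 0<r_\ell<\ell^{k_\ell},\quad \ell\nmid r_\ell,
\end{equation}
where $\ell$ runs over the primes that divide its denominator.

\begin{theorem}\label{thm:Q}
Let $\F=\Q$. The solutions of \eqref{eq:E} are exactly the functions
\begin{equation}\label{eq:Qsol}
f(x)=a+xL(x)+c\,\kappa(x)+\sum_\ell\gamma_{\ell,k_\ell}(r_\ell).
\end{equation}
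Here $a,c$ are constants, $L$ is logarithmic, and, for each prime $\ell$ and each $k\ge1$, $\gamma_{\ell,k}$ is an arbitrary odd function on the units of $\Z/\ell^{\lceil k/2\rceil}\Z$. These data are uniquely determined by $f$. Each such $f$ extends to a solution over $\R$.
\end{theorem}

Hence \eqref{eq:Qsol} also describes exactly which values a real solution, bounded or not, can take at the rationals. Each term of the sum may depend on the leading half of the base-$\ell$ digits of a partial fraction, where ``leading'' is meant in the $\ell$-adic sense.

\subsection{Review}
\begin{enumerate}
\item When one alphabet has a third letter:
\begin{enumerate}
\item splitting increments are additive up to a constant, and the general solution is known \cite{LM};
\item bounded solutions are of Shannon's form \cite{Maksa}.
\end{enumerate}
\item When both alphabets are binary:
\begin{enumerate}
\item there are bounded nonmeasurable solutions, even of \eqref{eq:hom} (Theorem~\ref{thm:flat});
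\item each bounded solution is a smooth one plus a null function (Theorem~\ref{thm:bounded});
\item bounded null functions are characterized by valuations (Theorem~\ref{thm:val});
\item the general solution on the rationals is \eqref{eq:Qsol} (Theorem~\ref{thm:Q}).
\end{enumerate}
\end{enumerate}

\section{Concluding Remarks}\label{sec:concl}

The theory of \eqref{eq:CM} for larger alphabets cannot be extended to two letters, even after allowing for the cubic, because the binary equation depends on the arithmetic of the field of probabilities. Two problems remain. The first is to describe the unbounded odd global solutions over $\R$. The second is to decide whether Theorem~\ref{thm:val} has a one-variable form: does every bounded null function agree, on each finite set, with a finite sum of flat functions? Over $\Q$, the proof of Theorem~\ref{thm:Q} shows that it does.

\appendices

\section{Proof of Theorem~\ref{thm:flat}}

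Let $g$ be flat and let $p,q\in\F$. The left side of \eqref{eq:hom} is symmetric in $p$ and $q$, so we may assume $\|p\|\le\|q\|$. We claim that
\[
pq\sim-p\bar q\qquad\text{and}\qquad\bar pq\sim-\bar p\bar q.
\]
The two differences are $p$ and $\bar p$. If $\|p\|\le1$, then $\|\bar p\|\le1$ too, and the claim holds. If $\|p\|>1$, then $\|\bar p\|=\|p\|\le\|q\|$, so $\|p\|^2\le\|pq\|$ and $\|\bar p\|^2\le\|\bar pq\|$. The claim holds in this case also. Since $g$ is odd, the four terms cancel in pairs. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:structure}}

We first set up a continuation principle. Let $\tau^h\varphi(\lambda)=\varphi(\lambda+h)$ and $\Delta_h=\tau^h-1$. An \emph{operator} is a finite real combination of shifts $\tau^h$ with $h\in\F$. Operators commute. A product of nonzero operators is nonzero, as their largest shifts show.

Call $\varphi$ \emph{tame} on an open interval $J$ if, for every $\eta>0$, there is a nonzero operator $P$ with all shifts in $[-\eta,\eta]$ such that $P\varphi(\lambda)=0$ at every $\lambda$ whose distance from $\F\setminus J$ exceeds $\eta$. For $J=\F$ this means $P\varphi=0$ everywhere. Tame functions form a vector space that contains the constants, and tameness is preserved by invertible affine changes of variable.

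\begin{lemma}\label{lem:tame}
A tame function on $\F$ that vanishes on a nonempty open interval is zero. A tame function on a bounded open interval has a tame extension to $\F$.
\end{lemma}
\begin{IEEEproof}
Let $P=\sum_{j=0}^rc_j\tau^{h_j}$, with $h_0<\dots<h_r$ and all $c_j\ne0$. Let $I$ be a bounded open interval of length greater than $h_r-h_0$. Suppose $\varphi$ is defined on $I$ and $P\varphi(\lambda)=0$ whenever all the points $\lambda+h_j$ lie in $I$. Then $\varphi$ has exactly one extension to $\F$ with $P\varphi=0$. This is clear if $r=0$. Otherwise, solving for the last term determines $\varphi$ on successive strips of length $h_r-h_{r-1}$ to the right of $I$, and solving for the first term does the same on the left. Uniqueness gives the first assertion.

Now let $\varphi$ be tame on a bounded interval $J$, with operators $P_\eta$. Let $J_\eta$ be the set of points at distance greater than $2\eta$ from $\F\setminus J$. For small $\eta$, extend $\varphi|_{J_\eta}$ to a function $\varphi_\eta$ on $\F$ with $P_\eta\varphi_\eta=0$. For small $\eta$ and $\eta'$, the difference $\varphi_\eta-\varphi_{\eta'}$ is annihilated by $P_\eta P_{\eta'}$ and vanishes on $J_\eta\cap J_{\eta'}$, so it is zero. The common function $\varphi_\eta$ is tame and extends $\varphi$.
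\end{IEEEproof}

Fix a solution $f$. For $x,y>0$ and $0<\lambda<1/(x+y)$, put $C_{x,y}(\lambda)=\delta f(\lambda x,\lambda y)$. The definition and \eqref{eq:reflect} give, wherever the terms are defined,
\begin{gather}
C_{x,y}=C_{y,x},\qquad C_{x,y}+C_{x+y,z}=C_{y,z}+C_{x,y+z},\qquad C_{kx,ky}(\lambda)=C_{x,y}(k\lambda)\quad(k>0),\label{eq:cocycle}\\
C_{x,y}(\lambda)+C_{x,y}\Big(\frac1{x+y}-\lambda\Big)=H_f\Big(\frac x{x+y}\Big).\label{eq:Creflect}
\end{gather}

\begin{proposition}\label{prop:tame}
Each $C_{x,y}$ is tame on $(0,1/(x+y))$.
\end{proposition}
\begin{IEEEproof}
By scaling we may take $y=1$. For $x,z>0$ set
\[
s=1+x+z,\qquad d(x,z)=\frac1{1+x}-\frac1s=\frac{z}{(1+x)(1+x+z)}.
\]
Then $0<d(x,z)<z$, and $d$ is strictly decreasing in $x$ and strictly increasing in $z$.

On $(0,1/s)$ we have $C_{x,1}-C_{z,1}=C_{x,1+z}-C_{x+1,z}$. By \eqref{eq:Creflect}, the values of the right side at $\lambda$ and at $1/s-\lambda$ have a constant sum. Also by \eqref{eq:Creflect}, $C_{x,1}(1/s-\lambda)$ is a constant minus $C_{x,1}(\lambda+d(x,z))$, and likewise with $x$ and $z$ exchanged. Hence
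\begin{equation}\label{eq:exchange}
\Delta_{d(x,z)}C_{x,1}(\lambda)=\Delta_{d(z,x)}C_{z,1}(\lambda)+\text{constant},\qquad 0<\lambda<1/s.
\end{equation}

Let $\varepsilon>0$ be small. For distinct $i,j\in\{1,2,3\}$ write $\varphi_i=C_{i\varepsilon,1}$ and $D_{ij}=\Delta_{d(i\varepsilon,j\varepsilon)}$. Three applications of \eqref{eq:exchange} give
\[
D_{12}D_{23}D_{31}\varphi_1=D_{21}D_{23}D_{31}\varphi_2=D_{21}D_{32}D_{31}\varphi_3=D_{21}D_{32}D_{13}\varphi_1.
\]
In each step the other two differences remove the constant. They move the argument by at most $6\varepsilon$, and $1/s\ge1-5\varepsilon$, so the equalities hold on $(0,1-11\varepsilon)$. On that interval, therefore,
\[
P\varphi_1=0,\qquad\text{where }P=D_{12}D_{23}D_{31}-D_{21}D_{32}D_{13}.
\]
The shifts of $P$ lie in $[0,6\varepsilon]$, and $P$ annihilates constants. Moreover $P\ne0$: the number $d(3\varepsilon,\varepsilon)$ is strictly the smallest of the six steps, so the corresponding shift has coefficient $1$.

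Finally, fix $x$ and apply $P$ to \eqref{eq:exchange} with $z=\varepsilon$. Since $d(\varepsilon,x)\le1-1/(1+x+\varepsilon)$, we obtain
\[
P\Delta_{d(x,\varepsilon)}C_{x,1}(\lambda)=0\qquad\text{for }0<\lambda<\frac1{1+x}-12\varepsilon.
\]
This operator is nonzero and has its shifts in $[0,7\varepsilon]$. As $\varepsilon$ can be arbitrarily small, $C_{x,1}$ is tame.
\end{IEEEproof}

We use the following theorem of Jessen, Karpf and Thorup \cite{JKT}. If a symmetric real function $c$ on $(0,\infty)^2$ satisfies $c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z)$, then $c=\delta\phi$ for some function $\phi$ on $(0,\infty)$. It holds over any ordered field.

\begin{proposition}\label{prop:global}
Every solution extends to a global solution.
\end{proposition}
\begin{IEEEproof}
Extend each $C_{x,y}$ to a tame function on $\F$, keeping its name. By Lemma~\ref{lem:tame}, \eqref{eq:cocycle} and \eqref{eq:Creflect} now hold for all $\lambda\in\F$. By the theorem just quoted, $C_{x,y}(\pm1)=\delta f_\pm(x,y)$ for functions $f_\pm$ on $(0,\infty)$.

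We have $\delta(f_+-f)(x,y)=0$ when $x,y>0$ and $x+y<1$. So $f_+-f$ is the restriction of an additive function, which is defined on positive $x$ by $n(f_+-f)(x/n)$ for large $n$. Subtracting it, we may assume $f_+=f$ on $(0,1)$. Define $f(u)=f_+(u)$ and $f(-u)=f_-(u)$ for $u>0$. The scaling rule gives
\begin{equation}\label{eq:Cext}
C_{x,y}(\lambda)=\delta f(\lambda x,\lambda y),\qquad x,y>0,\ \lambda\ne0.
\end{equation}
By \eqref{eq:Creflect}, the identity \eqref{eq:E} holds for $p\in(0,1)$ and $q\notin\{0,1\}$.

Put $w(u)=f(u)+f(-u)$. For $k>0$ and $p\neq0$, \eqref{eq:Cext} gives
\begin{equation}\label{eq:outside}
S^f_{1+k}(p)=f\big(p(1+k)\big)+f(-pk)-f(p)=w(pk)-C_{1,k}(p).
\end{equation}
So \eqref{eq:E} with $q=1+k$ reads
\[
w(pk)+w(\bar pk)=C_{1,k}(p)+C_{1,k}(\bar p)+H_f(1+k),\qquad 0<p<1.
\]
That is, $w(u)+w(k-u)=\theta_k(u)$ on $(0,k)$, where $\theta_k$ is tame on $\F$. For $h>0$ it follows that $\Delta_hw(u)=\theta_{k+h}(u+h)-\theta_k(u)$ on $(0,k)$. Since $h$ can be arbitrarily small, $w$ is tame on $(0,k)$. By Lemma~\ref{lem:tame}, the extensions for different $k$ coincide. Thus $w=\tilde w$ on $(0,\infty)$, for a function $\tilde w$ that is tame on $\F$.

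For $x,y>0$, the identity
\[
\delta\tilde w(\lambda x,\lambda y)=C_{x,y}(\lambda)+C_{x,y}(-\lambda)
\]
holds for $\lambda>0$, and hence for all $\lambda$. At $\lambda=0$ it gives $C_{x,y}(0)=\tilde w(0)/2$. We take this number as $f(0)$, so that \eqref{eq:Cext} and \eqref{eq:outside} also hold at zero. Comparing $\lambda=1$ with $\lambda=-1$ shows that the odd part $B$ of $\tilde w$ is additive on $(0,\infty)$. Replace $f_-$ by $f_--B$. This preserves \eqref{eq:Cext} and \eqref{eq:outside}, and the new $w$ is the even part of $\tilde w$ on all of $\F$. So $w$ is now tame on $\F$.

It follows that $S_q^f$ is tame on $\F$ for every $q$. For $0<q<1$ it equals $C_{q,\bar q}$. For $q>1$ we use \eqref{eq:outside}, for $q<0$ we use $S^f_q=S^f_{\bar q}$, and for $q\in\{0,1\}$ it is constant. The difference of the two sides of \eqref{eq:E} is $S^f_q(p)+S^f_q(\bar p)-H_f(q)$, so it is tame in $p$. By \eqref{eq:Creflect} and \eqref{eq:Cext}, it vanishes for $p\in(0,1)$ and every $q\in\F$. By Lemma~\ref{lem:tame} it vanishes for all $p$.
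\end{IEEEproof}

Let $\cN$ be the space of functions on $\F^2$ of the form $\phi(x)+\psi(y)$. It is invariant under translations. We write $\equiv$ for equality modulo $\cN$. On functions of two variables, an unprimed operator acts on $x$ and a primed operator acts on $y$.

\begin{proposition}\label{prop:even}
If $f$ is a global solution with $f(0)=0$, then its even part is $A_0(x^2)$ for an additive function $A_0$.
\end{proposition}
\begin{IEEEproof}
Let $e$ and $o$ be the even and odd parts of $f$. Put $E(x,y)=e(xy)$ and $O(x,y)=o(xy)$, and let $\mu_u=\tau^u+\tau^{-u}$ and $\sigma_u=\tau^u-\tau^{-u}$. Note that $\mu_{2u}=\mu_u^2-2$ and $\sigma_{2u}=\sigma_u\mu_u$.

Let $uv=\frac14$, and substitute $p=(u+x)/(2u)$ and $q=(v+y)/(2v)$ in \eqref{eq:E}. The four products become $(u\pm x)(v\pm y)$, and the right side lies in $\cN$. Hence
\begin{equation}\label{eq:EO}
\mu_u\mu'_vE+\sigma_u\sigma'_vO\equiv0\qquad(uv=\tfrac14).
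\end{equation}
For $uv=\frac18$, apply this to the pairs $(u,2v)$ and $(2u,v)$:
\[
\mu_u\big((\mu_v')^2-2\big)E+\sigma_u\sigma'_v\mu'_vO\equiv0,\qquad(\mu_u^2-2)\mu'_vE+\sigma_u\mu_u\sigma'_vO\equiv0.
\]
Apply $\mu_u$ to the first relation and $\mu'_v$ to the second, and subtract. The result is $\mu_{2u}E\equiv\mu'_{2v}E$. In other words, $\mu_uE\equiv\mu'_vE$ whenever $uv=\frac12$. For such $u,v$,
\[
\mu_uE\equiv\big((\mu'_{v/2})^2-2\big)E\equiv(\mu_{2u}^2-2)E=\mu_{4u}E.
\]
The operator $\mu_{4u}-\mu_u=\sigma_{5u/2}\sigma_{3u/2}$ divides $\sigma_{15u/2}^2=\mu_{15u}-2$. Therefore
\begin{equation}\label{eq:harm}
(\mu_h-2)E\equiv0\qquad\text{for all }h\in\F,
\end{equation}
and the same holds in the variable $y$.

The function $(\mu_h-2)E$ lies in $\cN$ and vanishes at $y=0$, so it does not depend on $x$. Taking $y=1$ and comparing with $x=0$ gives
\[
e(x+h)+e(x-h)-2e(x)=2e(h).
\]
This is the parallelogram law, so by polarization $e(x)=B(x,x)$ with $B$ symmetric and biadditive.

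By \eqref{eq:EO} and \eqref{eq:harm}, $\sigma_u\sigma'_vO\equiv-4E$ whenever $uv=\frac14$. Since operators commute, $\sigma_u\sigma'_vE\equiv\sigma_{1/4}\sigma'_1E$. A direct computation gives
\[
\sigma_u\sigma'_vE(x,y)=8B(xy,uv)+8B(xv,uy).
\]
These functions vanish on both axes, so the congruence is an equality. Thus $B(xv,y/(4v))=B(x,y/4)$ for $v\neq0$. Setting $y=4v$ gives $B(x,v)=B(xv,1)$, and we may take $A_0=B(\cdot,1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:structure}]
Extend $f$ by Proposition~\ref{prop:global}, let $a=f(0)$, and apply Proposition~\ref{prop:even} to $f-a$. With $A=-A_0/9$, the function $o=f-a-A\circ\kappa$ is an odd global solution. The converse is clear from Section~\ref{sec:prelim}. Finally, $S^o_t$ is odd, so \eqref{eq:reflect} at $\lambda+1$ is \eqref{eq:quasi}.
\end{IEEEproof}

\section{Proofs of Theorem~\ref{thm:bounded} and Corollary~\ref{cor:limit}}

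Let $o$ be an odd global solution and let $O(x,y)=o(xy)$. Putting $p=q=0$ in \eqref{eq:E} shows that $o(1)=o(0)=0$. Putting $p=1+x/z$ and $q=1+yz$ gives
\begin{equation}\label{eq:mixed}
\Delta_z\Delta'_{1/z}O(x,y)=H_o(1+x/z)+H_o(1+yz),\qquad z\ne0.
\end{equation}
In particular, $o$ is null if $H_o=0$ on $\F$.

\begin{lemma}\label{lem:coprime}
Let $m,n$ be coprime positive integers and let $D=\Delta_{1/m}\Delta_{1/n}$. Then $D$ maps the function $\lambda\mapsto2o(\lambda)-o(2\lambda)$ to a constant. If $o$ is null, then $Do=0$.
\end{lemma}
\begin{IEEEproof}
Let $G=D'O$, so that $G(0,y)=0$. The set of $z$ with $\Delta_zG\equiv0$ is an additive group. By \eqref{eq:mixed} it contains $m$ and $n$, and hence it contains $1$. So $\Delta_1G(1,y)-\Delta_1G(0,y)=G(2,y)-2G(1,y)$ does not depend on $y$. This is the first assertion. If $o$ is null, the same argument with equalities gives $\Delta_1G=0$, and so $G(1,y)=0$.
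\end{IEEEproof}

For $f=a+A\circ\kappa+o$ we have
\[
2f(\lambda)-f(2\lambda)=a+A(18\lambda^2-24\lambda^3)+2o(\lambda)-o(2\lambda).
\]
Apply $\Delta_h\Delta_{1/5}\Delta_{1/6}$ in the variable $\lambda$. By Lemma~\ref{lem:coprime},
\begin{equation}\label{eq:extract}
\Delta_h\Delta_{1/5}\Delta_{1/6}\big[2f(\lambda)-f(2\lambda)\big]=A(-24h/5).
\end{equation}
For $\lambda=\frac1{30}$ and $0<h<\frac1{15}$, the left side involves only values of $f$ on $(0,1)$.

We also need Diderrich's theorem \cite{Did}. Suppose $H$ is bounded on $[0,1]$, $H(0)=H(1)$, and
\begin{equation}\label{eq:FEI}
H(x)+\bar xH(y/\bar x)=H(y)+\bar yH(x/\bar y)
\end{equation}
for all $x,y\in[0,1)$ with $x+y\le1$. Then $H$ is a multiple of $t\ln t+\bar t\ln\bar t$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bounded}]
Let $f$ be a bounded solution, written as in Theorem~\ref{thm:structure}. By \eqref{eq:extract}, $A$ is bounded on an interval, so $A(x)=cx$. Hence $o$ is bounded on $[0,1]$.

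By \eqref{eq:quasi}, $S^o_t(\lambda)-\lambda H_o(t)$ has period $1$ in $\lambda$. It is therefore bounded uniformly in $t\in(0,1)$ and $\lambda\in\R$. Equivalently,
\begin{equation}\label{eq:slope}
\delta o(x,y)-\Phi(x,y)\ \text{ is bounded on }(0,\infty)^2,\qquad\text{where }\Phi(x,y)=(x+y)H_o\Big(\frac x{x+y}\Big).
\end{equation}
So $\Phi(x,y)=\lim_{N\to\infty}\delta o(Nx,Ny)/N$. It follows that $\Phi(x,y)+\Phi(x+y,z)$ is symmetric in $x,y,z>0$, because the same expression in $\delta o$ is symmetric. When $x+y+z=1$, this is \eqref{eq:FEI} for $H_o$. The boundary cases of \eqref{eq:FEI} hold because $H_o(0)=H_o(1)=0$ and $H_o(t)=H_o(\bar t)$. By Diderrich's theorem, $H_o(t)=b(t\ln t+\bar t\ln\bar t)$ on $[0,1]$.

Put $g(x)=o(x)-bx\ln|x|$, which is an odd global solution. By \eqref{eq:slope}, $\delta g$ is bounded on $(0,\infty)^2$. As in Hyers' theorem \cite{Hyers}, the limit $A_1(x)=\lim_n2^{-n}g(2^nx)$ exists and is additive for $x>0$, and $g-A_1$ is bounded there. Extend $A_1$ as an odd function. It is then additive on $\R$, and $g-A_1$ is bounded on $\R$.

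Consequently $S_t^g$ is bounded for every real $t$, and \eqref{eq:quasi} forces $H_g(t)=0$. So $g$ is null. It is bounded because it has period $1$ and is bounded on $[0,1]$.

The converse and \eqref{eq:H} are immediate. The three functions of $p$ on the right of \eqref{eq:H} are linearly independent, so $f$ determines $a,b,c$. It then determines $g$ on $(0,1)$, and hence on $\R$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:limit}]
The null part $g$ has a one-sided limit $\beta$ at some point $x_0$. Fix $u\in\R$. Choose integers $m_\ell$ such that $u+m_\ell/\ell$ tends to $x_0$ from the relevant side as $\ell\to\infty$ through the primes. Lemma~\ref{lem:coprime} implies $\Delta_v\Delta_{v'}g=0$ for all rationals $v,v'$ with coprime denominators. By induction,
\[
g\Big(u+\sum_{\ell\le N}\frac{m_\ell}\ell\Big)-g(u)=\sum_{\ell\le N}\Big[g\Big(u+\frac{m_\ell}\ell\Big)-g(u)\Big].
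\]
The left side is bounded in $N$, while the summands tend to $\beta-g(u)$. Hence $g(u)=\beta$ for all $u$. Since $g$ is odd, $g=0$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:val}}

Call a pair $(M_1,M_2)$ of additive subgroups of $\R$ \emph{covering} if every $z\ne0$ satisfies $z\in M_1$ or $1/z\in M_2$. The computation in the next proof is a form of Hua's identity \cite{Hua}.

\begin{lemma}\label{lem:cover}
For every covering pair, there is a ball $\fa$ of some valuation on $\R$ with $\fa\subseteq M_1$ and $\fa^*\subseteq M_2$.
\end{lemma}
\begin{IEEEproof}
The intersection of a chain of covering pairs is covering. By Zorn's lemma we may assume that $(M_1,M_2)$ is minimal. Let $U=\R\setminus M_1$ and $V=\R\setminus M_2$. By minimality, $M_2$ is generated by $\{1/u:u\in U\}$, and $M_1$ is generated by $\{1/v:v\in V\}$.

Let $\mathcal O$ be the set of real numbers that are not of the form $uv$ with $u\in U$ and $v\in V$. Then $s\in\mathcal O$ if and only if $s/u\in M_2$ for all $u\in U$, that is, if and only if $sM_2\subseteq M_2$. In the same way, $s\in\mathcal O$ if and only if $sM_1\subseteq M_1$. So $\mathcal O$ is a subring of $\R$, and $M_1$ is an $\mathcal O$-module.

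Let $u\in U$ and $v\in V$. Since $1/v\in M_1$, we have $u+1/v\in U$. Therefore $uv+1\neq0$ and $v/(uv+1)\in M_2$. It follows that
\[
\frac{uv^2}{uv+1}=v-\frac v{uv+1}\in V.
\]
The reciprocal of this number, $1/v+1/(uv^2)$, lies in $M_1$. Hence $1/(uv^2)\in M_1$. As $u$ was arbitrary, $v^{-2}M_2\subseteq M_1$. By symmetry, $u^{-2}M_1\subseteq M_2$. Thus $(uv)^{-2}\in\mathcal O$.

We have shown that $r\notin\mathcal O$ implies $r^{-2}\in\mathcal O$. Every nonzero real number $t$ has the form $\pm r^2$, so $t\in\mathcal O$ or $1/t\in\mathcal O$. Hence $\mathcal O$ is a valuation ring, and the $\mathcal O$-module $\fa=M_1$ is a ball for the associated valuation. The covering property gives $\fa^*\subseteq M_2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:val}]
For every ball, $1\in\fa$ or $1\in\fa^*$. So $\Delta_1\Delta'_1$ annihilates every valuative function. Since \eqref{eq:null} involves only four points of $\R^2$, the stated condition is sufficient.

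Conversely, let $g$ be bounded and null, and put $G(x,y)=g(xy)$. Let $\mathcal S$ be the space of bounded functions on $\R^2$ that are annihilated by $\Delta_z\Delta'_{1/z}$ for all $z\ne0$. By \eqref{eq:mixed}, $G\in\mathcal S$.

We decompose $G$ by averaging, a standard device for periodic decompositions \cite{LR}. Fix a Banach limit, and let $\Pi_z\Psi(x,y)$ be the Banach limit of the sequence $\Psi(x+nz,y)$. The operator $\Pi_z$ commutes with translations, so it preserves $\mathcal S$ and any periods that $\Psi$ has. The function $\Pi_z\Psi$ has period $(z,0)$. If $\Psi\in\mathcal S$, then $\Delta'_{1/z}\Psi$ has period $(z,0)$ and is fixed by $\Pi_z$. Hence $\Psi-\Pi_z\Psi$ has period $(0,1/z)$. Splitting in this way for each element of a finite set $Z\subset\R\setminus\{0\}$ gives
\begin{equation}\label{eq:split}
G=\sum_{Y\subseteq Z}G_Y,
\end{equation}
where $G_Y$ has the periods $(z,0)$ for $z\in Y$ and $(0,1/z)$ for $z\in Z\setminus Y$.

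Let $W\subset\R^2$ be finite. For any set $X\subseteq\R\setminus\{0\}$, the groups generated by $X$ and by $\{1/z:z\notin X,\ z\ne0\}$ form a covering pair. Let $\fa_X$ be a ball supplied by Lemma~\ref{lem:cover}. The set $(W-W)\cap(\fa_X\times\fa_X^*)$ is finite. So there is a finite set $Z_X\subset\R\setminus\{0\}$ such that this set lies in the group generated by the vectors $(z,0)$ with $z\in Z_X\cap X$ and $(0,1/z)$ with $z\in Z_X\setminus X$.

The sets $\{Y:Y\cap Z_X=X\cap Z_X\}$ form an open cover of the compact space $\{0,1\}^{\R\setminus\{0\}}$. Choose a finite subcover, and let $Z$ be the union of the corresponding sets $Z_X$. Each $Y\subseteq Z$ belongs to the member of the subcover indexed by some $X$. Then $G_Y$ takes equal values at any two points of $W$ that are congruent modulo $\fa_X\times\fa_X^*$. Hence $G_Y$ agrees on $W$ with a valuative function, and \eqref{eq:split} completes the proof.
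\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:Q}}

\emph{Sufficiency.} Put $g_\ell(x)=\gamma_{\ell,k_\ell}(r_\ell)$ if $\ell$ divides the denominator of $x$, and $g_\ell(x)=0$ otherwise. This function is odd. If $\|x\|_\ell=\ell^k>1$ and $x\sim x'$, then $\|x'\|_\ell=\ell^k$ and $\|x-x'\|_\ell\le\ell^{\lfloor k/2\rfloor}$. So the two numerators $r_\ell$ agree modulo $\ell^{\lceil k/2\rceil}$. Thus $g_\ell$ is flat, and it is null by Theorem~\ref{thm:flat}. The sum over $\ell$ is finite at each point, so \eqref{eq:Qsol} is a solution.

\emph{Necessity.} Additive functions on $\Q$ are linear, so Theorem~\ref{thm:structure} gives $f=a+c\kappa+o$. By \eqref{eq:quasi},
\begin{equation}\label{eq:integer}
S_t^o(N)=NH_o(t),\qquad t\in\Q,\ N\in\Z.
\end{equation}
In particular, $\delta o(ni,nj)=n\,\delta o(i,j)$ for positive integers $n,i,j$. So $i\mapsto o(ni)-n\,o(i)$ is additive on the positive integers. Since $o(1)=0$, it equals $i\,o(n)$. Thus $L(n)=o(n)/n$ satisfies $L(ni)=L(n)+L(i)$, and it extends to a logarithmic function on the positive rationals.

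The odd global solution $g(x)=o(x)-xL(|x|)$, with $g(0)=0$, vanishes on $\Z$. Apply \eqref{eq:integer} to $g$, with $N$ the denominator of $t$. This gives $H_g(t)=0$, so $g$ is null.

By Lemma~\ref{lem:coprime}, $g(u+v)=g(u)+g(v)$ whenever $u$ and $v$ have coprime denominators. Hence, in the notation of \eqref{eq:pf},
\[
g(x)=\sum_\ell g\big(r_\ell/\ell^{k_\ell}\big).
\]
Fix $\ell$ and $k$, and put $\gamma(r)=g(r/\ell^k)$. This is an odd function on $\Z/\ell^k\Z$. It remains to show that, on the units, it depends only on $r$ modulo $\ell^{\lceil k/2\rceil}$.

Let $i=\lceil k/2\rceil$ and $j=\lfloor k/2\rfloor$. For integers $m$ and $r$, set $s=1+m\ell^i$, $x=\ell^{-i}$ and $y=r\ell^{-j}$. Both $sx-x$ and $sy-y$ are integers, because $i\ge j$. Summing \eqref{eq:null} over integer steps gives
\[
g(sx\cdot sy)-g(sx\cdot y)-g(x\cdot sy)+g(xy)=0,\qquad\text{that is,}\qquad\gamma(rs^2)-2\gamma(rs)+\gamma(r)=0.
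\]
As this holds for every $r$, the sequence $n\mapsto\gamma(rs^n)$ is an arithmetic progression. It is also periodic, because $s$ is a unit modulo $\ell^k$. So it is constant, and $\gamma(rs)=\gamma(r)$. If $\ell\nmid r$, then as $m$ varies, $rs$ runs over all residues congruent to $r$ modulo $\ell^i$. This proves \eqref{eq:Qsol}.

\emph{Uniqueness.} Suppose \eqref{eq:Qsol} vanishes on $(0,1)$, and let $o=xL(|x|)+\sum_\ell g_\ell$. By \eqref{eq:extract}, $c=0$. So $H_o=-2a$ on $(0,1)$, and \eqref{eq:integer} gives $o(i+j)=o(i)+o(j)+2a(i+j)$ for positive integers $i,j$. Starting from $o(1)=0$, we get $o(4)=16a$ from $4=2+2$, and $o(4)=18a$ from $4=3+1$. Hence $a=0$, and $o$ vanishes on the positive integers. Therefore $L=0$. Evaluating at the points $r/\ell^k$ shows that every $\gamma_{\ell,k}$ is zero.

\emph{Extension to $\R$.} Choose a transcendence basis $T$ of $\R$ over $\Q$. For each prime $\ell$, extend $\|\cdot\|_\ell$ to $\Q(T)$ by giving each polynomial the largest absolute value of its coefficients. Then extend it to the algebraic extension $\R$ \cite{EP}. Every real $x$ is a root of a monic polynomial over $\Q(T)$, and for all but finitely many $\ell$ the coefficients of that polynomial have value at most $1$. For those $\ell$ we have $\|x\|_\ell\le1$.

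Extend $g_\ell$ to $\R$ by making it constant on each $\sim$-class that meets $\Q$ and zero on all other classes. The extension is flat, and $\sum_\ell g_\ell(x)$ is a finite sum for each real $x$. Finally, since $\R$ is divisible, the homomorphism $L$ extends to the positive reals. With these extensions, $a+xL(x)+c\kappa(x)+\sum_\ell g_\ell(x)$ is a solution over $\R$. \hfill$\blacksquare$

\end{document}
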